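\documentclass[journal,onecolumn,a4paper]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,bm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bA}{\mathbf{A}}\newcommand{\bB}{\mathbf{B}}\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}\newcommand{\bI}{\mathbf{I}}\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bK}{\mathbf{K}}\newcommand{\bN}{\mathbf{N}}\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}\newcommand{\bT}{\mathbf{T}}\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}\newcommand{\bX}{\mathbf{X}}\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}\newcommand{\Sig}{\mathbf{\Sigma}}\newcommand{\Gam}{\mathbf{\Gamma}}
\newcommand{\be}{\bm{e}}\newcommand{\bw}{\bm{w}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\allowdisplaybreaks

\begin{document}

\title{The Gaussian Berger--Tung Bound Is Not Tight for the Vector Gaussian CEO Problem with the Trace Distortion Constraint}
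\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The main theorem of Xu and Wang (arXiv:1401.6258) states that the Berger--Tung scheme with Gaussian test channels attains every optimal weighted sum rate of the vector Gaussian CEO problem under a trace distortion constraint. We show that this statement is false, so it has no proof at full strength, simple or otherwise. For every dimension $m\ge2$ and every number of encoders $L\ge2$, we give a family of instances on which a code of block length one has bounded rate while the Gaussian Berger--Tung rate tends to infinity, even with time sharing. We then give a short converse that bounds the gap in every instance and proves the stated equality in three cases: commuting covariance matrices, the sum rate with proportional noise covariances, and distortions below an explicit threshold.
\end{abstract}

\section{Introduction}

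\IEEEPARstart{I}{n} the CEO problem of Berger, Zhang and Viswanathan \cite{CEO}, several encoders separately describe noisy observations of one source to a common decoder. For a scalar Gaussian source, Oohama \cite{Oohama} and Prabhakaran, Tse and Ramchandran \cite{PTR} proved that the Berger--Tung scheme with Gaussian test channels is optimal. For vector sources, Tavildar and Viswanath \cite{TV} bounded the sum rate, and Wang and Chen \cite{WC} and Ekrem and Ulukus \cite{EU} obtained outer bounds on the whole region from Fisher information inequalities. Tightness is known at high resolution \cite{WC} (see also \cite{Oohama2} for scalar observations of a vector source) and for parallel sources \cite{EU}. Xu and Wang \cite[Theorem 1]{XW} asserted that, under a trace distortion constraint, the Gaussian scheme is optimal without further hypotheses.

That assertion conflicts with another line of work. Building on an idea of K\"orner and Marton \cite{KM}, Krithivasan and Pradhan \cite{KP} showed that lattice codes can beat the Gaussian Berger--Tung scheme when the decoder wants the difference of two correlated Gaussian sources; see also Wagner \cite{Wagner} and the discussion in \cite{RW}. We show that the same effect occurs in the model of \cite{XW}, with nonsingular covariances and a white source. The noise can be shaped so that one encoder effectively sees $x_1+ax_2$ and another sees $ax_2$, with $a$ large. Gaussian test channels then reveal little about $x_1$ unless they also reveal $x_2$ to within about $1/a$, which costs about $\log a$ bits. If the encoders instead round their observations and send residues modulo a fixed integer, the decoder can cancel $ax_2$ at a cost independent of $a$. This coding idea is that of \cite{KM,KP}, in the one-shot form used by Ordentlich and Erez \cite{OE}. Our contribution is the embedding and its elementary analysis; we have not seen the conflict with \cite{XW} recorded.

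We also prove the equality claimed in \cite{XW} under additional hypotheses. The argument combines the outer bound of \cite{WC,EU} with a projection in the spirit of Rahman and Wagner \cite{RW}. It uses no KKT conditions and no perturbation path.

Section II states the problem and the results, and Section III collects the entropy inequalities that we need. Section IV gives the counterexample and can be read directly after Section II. Section V proves the converse results, and Section VI concludes. Appendix B identifies two invalid steps in \cite{XW}. All references to \cite{XW} are to its arXiv text.

\section{Problem Statement and the Main Results}

The source $\bX(t)$, $t\ge 1$, is i.i.d.\ $\mathcal N(0,\bK)$ in $\mathbb R^m$. Encoder $i\in\{1,\dots,L\}$ observes
\[
\bY_i(t)=\bX(t)+\bN_i(t),
\]
where $\bN_i(t)$ is i.i.d.\ $\mathcal N(0,\Sig_i)$. The source and the $L$ noise sequences are independent, and $\bK,\Sig_1,\dots,\Sig_L\succ0$. In a code of block length $n$, encoder $i$ sends a function $M_i$ of $\bY_i^n$ that takes at most $2^{nR_i}$ values, and the decoder forms $\hat\bX^n$ from $M=(M_1,\dots,M_L)$. The code meets the trace distortion constraint $d$ if
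\[
\frac1n\sum_{t=1}^n\E\|\bX(t)-\hat\bX(t)\|^2\le d .
\]
Using the trace of the error covariance, as in \cite{XW}, gives the same region, because the decoder can center its output. For weights $\mu_1\ge\dots\ge\mu_L>0$, let $R(d)$ be the infimum of $\sum_i\mu_iR_i$ over all such codes. Logarithms are to base two, $|\cdot|$ applied to a matrix is the determinant, and $\mu_{L+1}=0$.

Call $\bB=(\bB_1,\dots,\bB_L)$ \emph{admissible} if $0\preceq\bB_i\prec\Sig_i^{-1}$ for all $i$. For $k=1,\dots,L+1$, put
\[
\bJ_k=\bK^{-1}+\sum_{j= k}^L\bB_j,\qquad
\Gam_k=\Big(\bK^{-1}+\sum_{j= k}^L\Sig_j^{-1}\Big)^{-1}.
\]
Then $d_{\min}=\tr\Gam_1$ is the distortion of a decoder that sees all the observations. For $1\le i,k\le L$, define
\[
r_i(\bB_i)=\frac12\log\frac{|\Sig_i^{-1}|}{|\Sig_i^{-1}-\bB_i|},\qquad
F_k(\bB)=\frac12\log\frac{|\bJ_1|}{|\bJ_{k+1}|}+\sum_{i=1}^kr_i(\bB_i).
\]
These quantities are nonnegative. The Gaussian Berger--Tung bound of \cite{XW} is
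\begin{equation}\label{eq:BT}
R^{BT}(d)=\min\big\{f(\bB):\ \bB\text{ admissible},\ \tr\bJ_1^{-1}\le d\big\},\qquad
f(\bB)=\sum_{k=1}^L(\mu_k-\mu_{k+1})F_k(\bB).
\end{equation}
The inequality $R(d)\le R^{BT}(d)$ is the standard achievability result \cite[Theorems 2 and 4]{EU}. Let $\breve R^{BT}(d)$ be the version with time sharing: the infimum of the average of $f$ over finite mixtures of admissible tuples for which the average of $\tr\bJ_1^{-1}$ is at most $d$.

Theorem 1 of \cite{XW} asserts that
\begin{equation}\label{eq:claim}
R(d)=R^{BT}(d)
\end{equation}
for all $\bK$, $\Sig_i$, $\mu_i$ as above and all $d\in(d_{\min},\tr\bK)$. Our first result refutes this. Let $\be_1,\dots,\be_m$ be the standard basis of $\mathbb R^m$.

\begin{theorem}\label{thm:counter}
Let $m\ge2$, $L\ge2$, $\mu_1\ge\dots\ge\mu_L>0$ and $0<d<1$. Put $p=\lceil 11\sqrt{m/d}\,\rceil$ and $\theta=(1-d)/(1+d)$. For $a\ge3p$, let
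\begin{equation}\label{eq:model}
\bK=\bI,\qquad \Sig_i=a^{-4}\bI+\bw_i\bw_i^T,\qquad
\bw_1=a\be_1-\be_2,\qquad \bw_2=\dots=\bw_L=a\be_1 .
\end{equation}
Then $d_{\min}<d<\tr\bK$, and
\begin{align}
R(d)&\le 2(\mu_1+m\mu_2)\log p,\label{eq:up}\\
R^{BT}(d)&\ge\frac{\mu_L}{2}\log\frac{(1-d)a^2}{(L+1)d},\label{eq:low}\\
\breve R^{BT}(d)&\ge\frac{\theta\mu_L}{2}\log\frac{\theta a^2}{L+1}.\label{eq:lowts}
\end{align}
In particular, $R^{BT}(d)-R(d)$ and $\breve R^{BT}(d)-R(d)$ tend to infinity as $a\to\infty$.
\end{theorem}

For a concrete instance, take $m=L=2$, $\mu_1=\mu_2=1$, $d=3/4$ and $a=2^{30}$. Then $p=18$, and\footnote{In \cite{XW} the lower end of the distortion range is printed with $\Sig_i$ in place of $\Sig_i^{-1}$, evidently a misprint. This instance lies in the printed range too, since $\tr(\bI+\Sig_1+\Sig_2)^{-1}\le(2a^2+3)/(3a^2+2)<3/4$.}
\[
R(d)\le6\log18<26<28<\log(2^{30}/3)\le R^{BT}(d).
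\]

Our second result is the part of \eqref{eq:claim} that we can prove.

\begin{theorem}\label{thm:true}
For every instance and every $d\in(d_{\min},\tr\bK)$,
\begin{equation}\label{eq:gap}
0\le R^{BT}(d)-R(d)\le\frac{\mu_1}{2}\log\frac{(d/m)^m}{|\Gam_1|}.
\end{equation}
Moreover, $R(d)=R^{BT}(d)$ in each of the following cases:
\begin{enumerate}
\item the matrices $\bK,\Sig_1,\dots,\Sig_L$ commute pairwise;
\item $\Sig_1,\dots,\Sig_L$ are scalar multiples of one matrix, and $\mu_1=\dots=\mu_L$;
\item $d\le d_{\min}+\lambda_{\min}(\Gam_2-\Gam_1)$, where $\lambda_{\min}$ is the least eigenvalue (here positive).
\end{enumerate}
\end{theorem}

Case 1 is essentially the parallel model of \cite{EU}. Case 3 is an explicit form, for the trace constraint, of the high-resolution tightness in \cite{WC,Oohama2}. We have not located Case 2 in the literature, although it may overlap with the matching conditions of \cite{TV}.

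For the family \eqref{eq:model} we have $|\Gam_1|^{-1}\le(1+La^4)^m$, so the gap there has order exactly $\log a$. Since Case 1 covers $m=1$ and Case 2 covers $L=1$, the two theorems also give the following.

\begin{corollary}
Equality \eqref{eq:claim} holds for all instances of dimension $m$ with $L$ encoders if and only if $m=1$ or $L=1$.
\end{corollary}

\section{Mathematical Preliminaries}

This section is needed only for Theorem \ref{thm:true}. For blocks $\bA^n,\bC^n$ of random vectors, write
\[
\langle\bA^n,\bC^n\rangle=\frac1n\sum_{t=1}^n\E[\bA(t)\bC(t)^T],\qquad
\langle\bA^n\rangle=\langle\bA^n,\bA^n\rangle .
\]
A matrix acts on a block letter by letter. The first two lemmas are classical; see \cite{DCT}.

\begin{lemma}[Maximum Entropy]\label{lem:max}
If $\bA^n$ is square integrable and $W$ is any random variable, then
\[
h(\bA^n|W)\le\frac n2\log\big|2\pi e\,\langle\bA^n-\E[\bA^n|W]\rangle\big| .
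\]
\end{lemma}

\begin{lemma}[Stam's Inequality \cite{Stam}]\label{lem:stam}
Let $\bZ\in\mathbb R^N$ have a positive $C^1$ density $g$, a finite second moment, and finite Fisher information $\mathcal I=\E\|\nabla\ln g(\bZ)\|^2$. Then $h(\bZ)\ge\frac N2\log(2\pi eN/\mathcal I)$.
\end{lemma}

We use Stam's inequality in the following matrix form, together with the Cram\'er--Rao bound.

\begin{lemma}\label{lem:fisher}
Let $W$ take finitely many values. Suppose that each conditional density $g(\cdot|w)$ of $\bX^n\in\mathbb R^{mn}$ is a nondegenerate Gaussian density times a positive, bounded, smooth function with bounded gradient. Suppose that the score $\bS^n=\nabla\ln g(\bX^n|W)$ is square integrable, and put $\bJ=\langle\bS^n\rangle$. Then $\bJ\succ0$, and for every $m\times u$ matrix $\bU$ of rank $u$,
\begin{align}
\langle\bX^n-\E[\bX^n|W]\rangle&\succeq\bJ^{-1},\label{eq:cr}\\
h(\bU^T\bX^n|W)&\ge\frac n2\log|2\pi e\,\bU^T\bJ^{-1}\bU| .\label{eq:st}
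\end{align}
\end{lemma}

Appendix A contains the proof.

\section{Failure of the Bound $R^{BT}(d)$}

In this section the parameters are those of Theorem \ref{thm:counter}.

\subsection{A Lower Bound for Gaussian Test Channels}

\begin{lemma}\label{lem:low}
If $\bB$ is admissible and $(\bJ_1^{-1})_{11}\le\delta<1$, then
\[
f(\bB)\ge\frac{\mu_L}{2}\log\frac{(1-\delta)a^2}{(L+1)\delta}.
\]
\end{lemma}

\begin{IEEEproof}
Write $\bJ=\bJ_1=\bI+\sum_i\bB_i$. For every $i$,
\[
\bw_i^T\bB_i\bw_i\le\bw_i^T\Sig_i^{-1}\bw_i=\frac{\|\bw_i\|^2}{a^{-4}+\|\bw_i\|^2}\le1 .
\]
For $i\ge2$ this says that $a^2(\bB_i)_{11}\le1\le\bJ_{22}$, where $\bJ_{22}$ is the $(2,2)$ entry of $\bJ$. For $i=1$, use $a\be_1=\bw_1+\be_2$ and $\bB_1\succeq0$ to get
\[
a^2(\bB_1)_{11}\le2\bw_1^T\bB_1\bw_1+2(\bB_1)_{22}\le2+2(\bB_1)_{22}\le2\bJ_{22}.
\]
Summing over $i$ gives $a^2(\bJ_{11}-1)\le(L+1)\bJ_{22}$.

Every eigenvalue of $\bJ$ is at least $1$, so $|\bJ|\ge\lambda_{\max}(\bJ)\ge\bJ_{22}$. Also $\bJ_{11}\ge1/(\bJ^{-1})_{11}\ge1/\delta$. Hence
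\[
|\bJ|\ge\frac{a^2(1/\delta-1)}{L+1}.
\]
The lemma follows because $f(\bB)\ge\mu_LF_L(\bB)\ge\frac{\mu_L}2\log|\bJ|$.
\end{IEEEproof}

\subsection{A Code of Block Length One}

\begin{lemma}\label{lem:code}
There is a code with $n=1$, $R_1=2\log p$, $R_2=2m\log p$ and $R_i=0$ for $i\ge3$ whose distortion is strictly less than $d$.
\end{lemma}

\begin{IEEEproof}
Write $\bX=(x_1,\dots,x_m)^T$. The first two encoders compute
\[
T_1=(\be_1+a\be_2)^T\bY_1,\qquad T_2=a\be_2^T\bY_2 .
\]
Since $\be_1+a\be_2$ is orthogonal to $\bw_1$ and $\be_2$ is orthogonal to $\bw_2$, the variable $T_1-T_2-x_1$ is centered Gaussian with variance
\[
a^{-4}(1+a^2)+a^{-2}\le3a^{-2}.
\]
For $\ell\ge2$, the variable $\be_\ell^T\bY_2-x_\ell$ is centered Gaussian with variance $a^{-4}$. Define the integers
\[
v_1=\lfloor pT_1\rfloor-\lfloor pT_2\rfloor,\qquad
v_\ell=\lfloor p\,\be_\ell^T\bY_2\rfloor\quad(2\le\ell\le m).
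\]

Encoder 1 sends the residue of $\lfloor pT_1\rfloor$ modulo $p^2$. Encoder 2 sends the residues of the $m$ integers $\lfloor pT_2\rfloor,v_2,\dots,v_m$ modulo $p^2$. This uses the stated rates, and it tells the decoder every $v_\ell$ modulo $p^2$. The decoder outputs $\hat x_\ell=[v_\ell]/p$, where $[v]$ is the integer in $[-p^2/2,p^2/2)$ congruent to $v$.

Let $\|\cdot\|_s$ denote the $L^s$ norm of a random variable. A centered Gaussian of variance $\sigma^2$ has $L^4$ norm $3^{1/4}\sigma$, and rounding contributes an error of at most $1/p$ to $v_\ell/p$. Since $a\ge3p$ and $p\ge16$, for every $\ell$ we have
\[
\Big\|\frac{v_\ell}p-x_\ell\Big\|_4\le\frac1p+\frac{3^{3/4}}{a}\le\frac2p,\qquad
\Big\|\frac{v_\ell}p\Big\|_4\le3^{1/4}+\frac2p<\frac32 .
\]
If $[v]\ne v$, then $|v|\ge p^2/2\ge|[v]|$, and so $|[v]-v|\le2|v|\le4v^2/p^2$. Thus $|[v]-v|\le4v^2/p^2$ for every integer $v$. It follows that
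\[
\|\hat x_\ell-x_\ell\|_2\le\Big\|\frac{v_\ell}p-x_\ell\Big\|_2+\frac4p\Big\|\frac{v_\ell}p\Big\|_4^2<\frac2p+\frac9p=\frac{11}p .
\]
The distortion is therefore less than $121m/p^2\le d$.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:counter}}

Lemma \ref{lem:code} gives \eqref{eq:up}. It also gives $d_{\min}<d$, because no code has distortion below $d_{\min}$. Clearly $d<1<\tr\bK$. Since $(\bJ_1^{-1})_{11}\le\tr\bJ_1^{-1}$, Lemma \ref{lem:low} with $\delta=d$ gives \eqref{eq:low}.

Now take a mixture whose average of $\tr\bJ_1^{-1}$ is at most $d$, and put $\delta=(1+d)/2$, so that $(1-\delta)/\delta=\theta$. By Markov's inequality, the components with $\tr\bJ_1^{-1}\le\delta$ have total weight at least $1-d/\delta=\theta$. Applying Lemma \ref{lem:low} to these components, and $f\ge0$ to the others, gives \eqref{eq:lowts} when its right side is positive. Otherwise \eqref{eq:lowts} is trivial. \hfill$\blacksquare$

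\smallskip
The example refutes two related statements as well.

First, the extremal inequality \cite[Theorem 3]{XW} fails. The messages of Lemma \ref{lem:code}, with $Q$ constant, satisfy its hypotheses. Adding $\mu_Lh(\bX)+\sum_i\mu_ih(\bN_i)$ to both of its sides turns it into
\[
\sum_{k=1}^L(\mu_k-\mu_{k+1})H(M_1,\dots,M_k|M_{k+1},\dots,M_L)\ge R^{BT}(d).
\]
The left side is at most $2(\mu_1+m\mu_2)\log p$, so this is false for large $a$.

Second, Theorem 1 of the preprint \cite{EU2} asserts that the Gaussian scheme attains the optimal sum rate under any covariance constraint strictly between $\Gam_1$ and $\bK$. Take the constraint $d\bI$. Our code has error covariance $\prec d\bI$, while Lemma \ref{lem:low} applies whenever $\bJ_1^{-1}\preceq d\bI$. So that statement also fails for large $a$.

\section{Converse}

We return to arbitrary parameters. We first attach matrices $\bB$ and $\bD$ to any code. Under the hypotheses of Theorem \ref{thm:true}, we then modify $\bB$ into a feasible point of \eqref{eq:BT} that costs no more than the code.

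\subsection{An Outer Bound}

For $\bU=\bI$, the following bound is that of \cite{WC,EU}. The proof uses the rate decomposition of Wagner and Anantharam \cite{WA} and the Fisher information method of \cite{EU}, applied directly to blocks.

\begin{theorem}\label{thm:outer}
For any code meeting the constraint $d$, there are an admissible $\bB$ and a symmetric matrix $\bD$ such that
\begin{equation}\label{eq:D}
\bJ_1^{-1}\preceq\bD\preceq\bK,\qquad\tr\bD\le d,
\end{equation}
and, for every $k\in\{1,\dots,L\}$ and every $m$-row matrix $\bU$ of full column rank,
\begin{equation}\label{eq:outer}
\sum_{i=1}^kR_i\ge\frac12\log\frac{|\bU^T\bJ_{k+1}^{-1}\bU|}{|\bU^T\bD\bU|}+\sum_{i=1}^kr_i(\bB_i).
\end{equation}
If $\bU$ has no columns, the first term is read as $0$.
\end{theorem}

\begin{IEEEproof}
Define
\[
\bm\rho_i^n=\Sig_i^{-1}\E[\bN_i^n|\bX^n,M_i],\qquad
\bB_i=\langle\bm\rho_i^n\rangle,\qquad
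\bD=\langle\bX^n-\E[\bX^n|M]\rangle .
\]
Then $\bB_i\succeq0$, $\bD\preceq\bK$ and $\tr\bD\le d$. By orthogonality, $\langle\bN_i^n-\Sig_i\bm\rho_i^n\rangle=\Sig_i-\Sig_i\bB_i\Sig_i$. Lemma \ref{lem:max} therefore gives
\begin{equation}\label{eq:ri}
H(M_i|\bX^n)=h(\bN_i^n)-h(\bN_i^n|\bX^n,M_i)\ge n\,r_i(\bB_i).
\end{equation}
The left side is finite, so $\bB_i\prec\Sig_i^{-1}$.

For a message value $c$ of positive probability, the function $q_i(c|\mathbf x^n)=\Pr(M_i=c\,|\,\bX^n=\mathbf x^n)$ is the convolution of an indicator function with a Gaussian density. It is thus positive, bounded and smooth, with bounded gradient. Differentiating under the integral sign gives
\[
\nabla\ln q_i(M_i|\bX^n)=\bm\rho_i^n .
\]
The messages are independent given $\bX^n$. By Bayes' rule, the score of $\bX^n$ given $M_{>k}=(M_{k+1},\dots,M_L)$ is
\[
\bS^n=-\bK^{-1}\bX^n+\sum_{i>k}\bm\rho_i^n,\qquad 0\le k\le L .
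\]
Given $\bX^n$, the blocks $\bm\rho_i^n$ are independent and have mean zero. All cross terms therefore vanish, and $\langle\bS^n\rangle=\bJ_{k+1}$. Taking $k=0$ in \eqref{eq:cr} completes the proof of \eqref{eq:D}.

For $k\ge1$, write $M_{\le k}=(M_1,\dots,M_k)$. Then
\begin{align*}
n\sum_{i\le k}R_i\ge H(M_{\le k}|M_{>k})
&=I(\bX^n;M_{\le k}|M_{>k})+\sum_{i\le k}H(M_i|\bX^n)\\
&\ge h(\bU^T\bX^n|M_{>k})-h(\bU^T\bX^n|M)+\sum_{i\le k}H(M_i|\bX^n),
\end{align*}
where the last step is the data processing inequality. Bounding the three terms by \eqref{eq:st}, Lemma \ref{lem:max} and \eqref{eq:ri}, respectively, gives \eqref{eq:outer}.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:true}}

Fix a code meeting the constraint $d$, and take $\bB$ and $\bD$ from Theorem \ref{thm:outer}. We use the identity
\begin{equation}\label{eq:abel}
\sum_{i=1}^L\mu_iR_i=\sum_{k=1}^L(\mu_k-\mu_{k+1})\sum_{i\le k}R_i .
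\end{equation}

By \eqref{eq:D}, the tuple $\bB$ is feasible in \eqref{eq:BT}. For $\bU=\bI$, inequality \eqref{eq:outer} reads
\[
\sum_{i\le k}R_i\ge F_k(\bB)-\tfrac12\log(|\bJ_1||\bD|).
\]
We have $|\bJ_1|\le|\Gam_1|^{-1}$, and $|\bD|\le(d/m)^m$ by the inequality of arithmetic and geometric means. Substituting in \eqref{eq:abel} proves the upper bound in \eqref{eq:gap}. The lower bound is achievability.

For the three cases, \eqref{eq:abel} shows that it is enough to find an admissible $\bB'$, with associated matrices $\bJ_k'$, such that
\begin{equation}\label{eq:goal}
\tr(\bJ_1')^{-1}\le d,\qquad\sum_{i\le k}R_i\ge F_k(\bB')\quad\text{whenever }\mu_k>\mu_{k+1}.
\end{equation}

\emph{Case 1.} An orthogonal change of coordinates preserves both $R(d)$ and $R^{BT}(d)$, so we may assume that $\bK$ and all the $\Sig_i$ are diagonal. Write $\diag\bA$ for the diagonal part of $\bA$. For $k=1,\dots,L+1$, let $\bJ_k'$ be diagonal with
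\[
(\bJ_k')_{\ell\ell}=\min\{(\bJ_k)_{\ell\ell},\,1/\bD_{\ell\ell}\},
\]
and put $\bB_i'=\bJ_i'-\bJ_{i+1}'$. By \eqref{eq:D}, $1/\bK_{\ell\ell}\le1/\bD_{\ell\ell}\le(\bJ_1)_{\ell\ell}$. Hence $\bJ_{L+1}'=\bK^{-1}$ and $(\bJ_1')^{-1}=\diag\bD$, which has trace at most $d$.

Truncation is nondecreasing and $1$-Lipschitz, so $0\preceq\bB_i'\preceq\diag\bB_i\prec\Sig_i^{-1}$. Hadamard's inequality then gives
\[
r_i(\bB_i)\ge r_i(\diag\bB_i)\ge r_i(\bB_i').
\]

Given $k$, let $\mathcal A=\{\ell:(\bJ_{k+1})_{\ell\ell}\bD_{\ell\ell}<1\}$, and let $\bU$ have columns $\be_\ell$, $\ell\in\mathcal A$. Using $\bU^T\bJ_{k+1}^{-1}\bU\succeq(\bU^T\bJ_{k+1}\bU)^{-1}$ and Hadamard's inequality, we get
\[
\frac{|\bU^T\bJ_{k+1}^{-1}\bU|}{|\bU^T\bD\bU|}\ge\prod_{\ell\in\mathcal A}\frac1{(\bJ_{k+1})_{\ell\ell}\bD_{\ell\ell}}=\frac{|\bJ_1'|}{|\bJ_{k+1}'|}.
\]
Thus \eqref{eq:outer} implies \eqref{eq:goal}.

\emph{Case 2.} Only $k=L$ occurs in \eqref{eq:goal}. Write $\Sig_i=\sigma_i^2\Sig$, and use a tilde for the map $\bA\mapsto\Sig^{1/2}\bA\Sig^{1/2}$. Then $r_i(\bB_i)=-\frac12\log|\bI-\sigma_i^2\tilde\bB_i|$.

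Put $\bP=\bD^{-1}-\bK^{-1}$ and $\bA=\sum_i\bB_i$. By \eqref{eq:D}, $0\preceq\tilde\bP\preceq\tilde\bA$; in particular the range of $\tilde\bP$ lies in that of $\tilde\bA$. As in Douglas's factorization lemma \cite{Douglas}, let $\bT=\tilde\bP^{1/2}(\tilde\bA^{1/2})^{+}$, where ${}^+$ denotes the pseudoinverse. Then
\[
\bT^T\bT\preceq\bI,\qquad\bT\tilde\bA\bT^T=\tilde\bP .
\]

Define $\bB_i'$ by $\tilde\bB_i'=\bT\tilde\bB_i\bT^T$. Then $\sum_i\bB_i'=\bP$, so $\bJ_1'=\bD^{-1}$. The matrix $\tilde\bB_i'$ has the same eigenvalues as $\tilde\bB_i^{1/2}\bT^T\bT\tilde\bB_i^{1/2}$, and the latter is $\preceq\tilde\bB_i$. Hence $\bB'$ is admissible and $r_i(\bB_i')\le r_i(\bB_i)$. Now \eqref{eq:outer} with $k=L$ and $\bU=\bI$ gives \eqref{eq:goal}.

\emph{Case 3.} By \eqref{eq:D}, $\bD\succeq\bJ_1^{-1}\succeq\Gam_1$. The positive semidefinite matrix $\bD-\Gam_1$ has trace at most $d-d_{\min}$, so
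\[
\bD-\Gam_1\preceq(d-d_{\min})\bI\preceq\Gam_2-\Gam_1 .
\]
Therefore $\bJ_2\preceq\Gam_2^{-1}\preceq\bD^{-1}\preceq\bJ_1$. Put $\bB_1'=\bD^{-1}-\bJ_2$, and $\bB_i'=\bB_i$ for $i\ge2$. Then $0\preceq\bB_1'\preceq\bB_1$, $\bJ_1'=\bD^{-1}$, and $\bJ_k'=\bJ_k$ for $k\ge2$. Once more \eqref{eq:outer} with $\bU=\bI$ gives \eqref{eq:goal}. \hfill$\blacksquare$

\section{Conclusion}

Gaussian Berger--Tung coding does not achieve the rate region of the vector Gaussian CEO problem under a trace constraint. Its loss is unbounded already for two encoders and a white two-dimensional source. The scheme is optimal in the three cases of Theorem \ref{thm:true}, where the matrices produced by the outer bound can be reduced to a Gaussian test channel at no extra cost.

We do not determine the rate region in general, and the three cases are not claimed to be exhaustive. In particular, we do not know whether proportional noise covariances suffice when the weights are unequal.

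\appendices

\section{Proof of Lemma \ref{lem:fisher}}

The hypothesis on the densities permits integration by parts: for every $C^1$ function $\psi$ with bounded gradient,
\begin{equation}\label{eq:ibp}
\E[\psi(\bX^n)\bS^n|W]=-\E[\nabla\psi(\bX^n)|W].
\end{equation}
Put $\bm\xi^n=\bX^n-\E[\bX^n|W]$. Taking for $\psi$ the constant $1$ and the coordinate functions gives $\langle\bm\xi^n,\bS^n\rangle=-\bI$. Hence $\bJ$ is nonsingular, and
\[
0\preceq\langle\bm\xi^n+\bJ^{-1}\bS^n\rangle=\langle\bm\xi^n\rangle-\bJ^{-1},
\]
which is \eqref{eq:cr}.

Replacing $\bU$ by $\bU\bT$, with $\bT$ invertible, adds $n\log|\det\bT|$ to both sides of \eqref{eq:st}. We may therefore assume that $\bU^T\bJ^{-1}\bU=\bI$. Put $\bA=\bJ^{-1}\bU$, so that $\bA^T\bU=\bI$ and $\langle\bA^T\bS^n\rangle=\bI$. For a smooth, compactly supported function $\phi$ on $\mathbb R^{un}$, \eqref{eq:ibp} gives
\[
\E[\phi(\bU^T\bX^n)\bA^T\bS^n|W]=-\E[(\nabla\phi)(\bU^T\bX^n)|W].
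\]
Thus the score of $\bU^T\bX^n$ given $W$ is $\E[\bA^T\bS^n|\bU^T\bX^n,W]$. Its expected squared norm is at most $n\tr\langle\bA^T\bS^n\rangle=nu$. Applying Lemma \ref{lem:stam} for each value of $W$, and then the convexity of $-\log$, we obtain $h(\bU^T\bX^n|W)\ge\frac{nu}2\log(2\pi e)$. This is \eqref{eq:st}. \hfill$\blacksquare$

\section{Two Invalid Steps in the Argument of \cite{XW}}

This appendix uses the notation of \cite{XW}. None of the results above depends on it.

The first step is in Section IV-B of \cite{XW}. From $\bV_1^T\mathbf\Psi_1\bV_1\succ0$ it is inferred that the columns of $\bV_1$ lie in the range of $\mathbf\Psi_1$. Together with $\bB_1^*\mathbf\Psi_1=0$, this would give $\bB_1^*\bV_1=0$. The inference is invalid: for
\[
\mathbf\Psi=\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad
\bB=\begin{pmatrix}1&-1\\-1&1\end{pmatrix},\qquad
\bV=\begin{pmatrix}0\\1\end{pmatrix},
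\]
we have $\bV^T\mathbf\Psi\bV=1$ and $\bB\mathbf\Psi=0$, but $\bB\bV\ne0$. The block decompositions in \cite[Theorem 2]{XW} rest on this step.

The second step is in part 3 of \cite[Lemma 7]{XW}, and it fails even when $\bB_i^*\bV_i=0$. Take $\bB_i^*=0$, with $M_i$ and $Q$ constant. The entropy being differentiated there does not depend on $\gamma$, so the stated inequality becomes
\[
0\ge\tr\big\{(\bV_i^T\Sig_i\bV_i)(\bV_i^T\Sig_i^{-1}\bV_i)-\bI\big\}.
\]
The right side is positive unless the column space of $\bV_i$ is invariant under $\Sig_i$. The cause is step (b) of that proof, which in this case uses $\bV_i^T\Sig_i^{-1}\bV_i$ where the Fisher information calls for $(\bV_i^T\Sig_i\bV_i)^{-1}$.

\begin{thebibliography}{99}

\bibitem{CEO} T.~Berger, Z.~Zhang, and H.~Viswanathan, ``The CEO problem,'' \emph{IEEE Trans. Inf. Theory}, vol.~42, no.~3, pp.~887--902, 1996.

\bibitem{Oohama} Y.~Oohama, ``Rate-distortion theory for Gaussian multiterminal source coding systems with several side informations at the decoder,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~7, pp.~2577--2593, 2005.

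\bibitem{PTR} V.~Prabhakaran, D.~Tse, and K.~Ramchandran, ``Rate region of the quadratic Gaussian CEO problem,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2004, p.~119.

\bibitem{TV} S.~Tavildar and P.~Viswanath, ``On the sum-rate of the vector Gaussian CEO problem,'' in \emph{Proc. 39th Asilomar Conf. Signals, Syst. Comput.}, 2005, pp.~3--7.

\bibitem{WC} J.~Wang and J.~Chen, ``Vector Gaussian multiterminal source coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~9, pp.~5533--5552, 2014.

\bibitem{EU} E.~Ekrem and S.~Ulukus, ``An outer bound for the vector Gaussian CEO problem,'' arXiv:1202.0536.

\bibitem{Oohama2} Y.~Oohama, ``Distributed source coding of correlated Gaussian sources,'' arXiv:1007.4418.

\bibitem{XW} Y.~Xu and Q.~Wang, ``Rate region of the vector Gaussian CEO problem with the trace distortion constraint,'' arXiv:1401.6258.

\bibitem{KM} J.~K\"orner and K.~Marton, ``How to encode the modulo-two sum of binary sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, no.~2, pp.~219--221, 1979.

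\bibitem{KP} D.~Krithivasan and S.~S. Pradhan, ``Lattices for distributed source coding: Jointly Gaussian sources and reconstruction of a linear function,'' arXiv:0707.3461.

\bibitem{Wagner} A.~B. Wagner, ``On distributed compression of linear functions,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~1, pp.~79--94, 2011.

\bibitem{RW} M.~S. Rahman and A.~B. Wagner, ``Rate region of the vector Gaussian one-helper source-coding problem,'' arXiv:1112.6367.

\bibitem{OE} O.~Ordentlich and U.~Erez, ``Integer-forcing source coding,'' arXiv:1308.6552.

\bibitem{DCT} A.~Dembo, T.~M. Cover, and J.~A. Thomas, ``Information theoretic inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol.~37, no.~6, pp.~1501--1518, 1991.

\bibitem{Stam} A.~J. Stam, ``Some inequalities satisfied by the quantities of information of Fisher and Shannon,'' \emph{Inf. Control}, vol.~2, no.~2, pp.~101--112, 1959.

\bibitem{EU2} E.~Ekrem and S.~Ulukus, ``Optimal sum-rate of the vector Gaussian CEO problem,'' arXiv:1202.1254.

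\bibitem{WA} A.~B. Wagner and V.~Anantharam, ``An improved outer bound for multiterminal source coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~5, pp.~1919--1937, 2008.

\bibitem{Douglas} R.~G. Douglas, ``On majorization, factorization, and range inclusion of operators on Hilbert space,'' \emph{Proc. Amer. Math. Soc.}, vol.~17, pp.~413--415, 1966.

\end{thebibliography}

\end{document}
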